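\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\begin{center}
{\bf\large ON THE SOFT LIMIT OF FORM FACTORS IN PLANAR $\mathcal N=4$ SYM THEORY TO ALL LOOPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the form factors of the chiral Lagrangian of planar $\mathcal N=4$ SYM theory when the momentum $q$ of the operator goes to zero. At fixed dimensional regulator the limit is the coupling derivative of the amplitude, but in four dimensions it is not. From soft-collinear factorization we derive the four-dimensional limit to all orders of perturbation theory, for any $n\ge4$ and every N$^k$MHV sector. The correction does not exponentiate. It is a sum, over adjacent pairs of legs, of one universal function which is quadratic in $\log q$ at every order. The logarithms are fixed by the cusp and virtual anomalous dimensions. The remaining kinematic dependence is an invertible integral transform of the four-cusp null Wilson loop with a Lagrangian insertion. One constant per loop order is left, and we fix it at one loop. The function is evaluated through three loops. The result is checked against the one-loop MHV form factors for all $n$ and, at all orders, against the dual conformal symmetry of the lightlike four-point form factor.
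\end{abstract}

\tableofcontents

\section{Introduction}

Form factors of the stress-tensor supermultiplet have become a testing ground for the methods developed for amplitudes in planar $\mathcal N=4$ SYM theory. The three-point form factor is known to at least eight loops \cite{DGMW}. At four points the MHV and NMHV form factors are known to three loops at the level of the symbol \cite{DGLMW,HLY} and to two loops as functions \cite{DX,GWYY,Liu}. Two-loop MHV symbols have been found at five and six points \cite{Li}, and there is an operator product expansion at finite coupling \cite{STW}.

An early general statement about these objects is due to Bork, Kazakov and Vartanov \cite{BKV}. They constructed the MHV super form factor and conjectured that at zero operator supermomentum it becomes the logarithmic derivative of the superamplitude with respect to the coupling. They tested this at tree level and on one-loop cuts, and left the other helicity sectors in doubt. At tree level the relation is now known to hold in those sectors as well \cite{DGK,BGMTY,Bork}.

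For the integrated quantities in four dimensions the relation cannot be the whole answer. The form factor has the same infrared poles as the amplitude, while differentiation multiplies the $L$-loop poles by an $L$-dependent factor. The limits $q\to0$ and $\epsilon\to0$ therefore do not commute. The failure of the naive theorem was seen at one loop in the closely related Higgs-plus-gluon amplitudes \cite{BDD,BGR}, and the order of limits plays a similar role for soft gluons \cite{BDN}. To our knowledge the four-dimensional limit has not been determined beyond one loop. It is of interest for several reasons:
\begin{itemize}
\item remainder functions are defined at $\epsilon=0$, so only this order of limits gives a boundary condition for their bootstrap;
\item the limit connects a form factor to the amplitude with the same number of legs, which soft and collinear limits of the legs do not;
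\item it was asked in \cite{ABT} whether null Wilson loops with a local operator are related to form factors, and the limit turns out to give such a relation.
\end{itemize}

Here we find this limit to all loops, for all $n\ge4$ and all helicity sectors. The answer is given by (\ref{main})--(\ref{fdef}). The derivation works order by order in the coupling and takes three results from the literature: the exponentiation of infrared poles, leading-power soft-collinear factorization at wide angles, and the renormalization and conformal properties of null Wilson loops. They are stated in Section 2. Factorization is used at the level of rigor customary in perturbative gauge theory, and we do not prove it anew. Neither integrability nor the amplitude/Wilson loop duality enters the derivation.

Section 3 computes the soft function and Section 4 assembles the theorem. Section 5 contains the checks and Section 6 the explicit results at two and three loops.

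\section{Form factors of the stress-tensor supermultiplet at small momentum}

\subsection{Preliminaries and notation}

We work in the planar limit in $d=4-2\epsilon$ dimensions, in a scheme which preserves supersymmetry. We put $g^2=g_{YM}^2N_c/16\pi^2$ and denote the $\overline{\rm MS}$ scale by $\mu$. The operator $D=g^2\partial/\partial g^2$ is also written as a dot. The coefficient of $g^{2L}$ carries the superscript $(L)$, and $\delta=L\epsilon$.

Let $A_{n,k}$ be the color-ordered N$^k$MHV superamplitude. Let $Z_{n,k}(q)$ be the super form factor of the on-shell chiral Lagrangian $\mathcal L$, with all $p_i$ outgoing and $\sum_ip_i=q$. This is the super form factor of \cite{BKV} with the Grassmann part of the operator supermomentum set to zero. The momentum delta function and the factor $g_{YM}^{n-2}$ are removed from both objects. We normalize $\mathcal L$ so that its integral generates $g^2\partial/\partial g^2$. At tree level one then has \cite{DGK,BGMTY}
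\begin{equation}\label{tree}
Z^{(0)}_{n,0}=\frac{\delta^8(\sum_i\lambda_i\eta_i)}{\langle12\rangle\cdots\langle n1\rangle},\qquad
Z^{(0)}_{n,k}\xrightarrow{\,q\to0\,}(k+1)A^{(0)}_{n,k}.
\end{equation}
In the MHV sector supersymmetry gives one loop factor for all external states and all operators of the multiplet \cite{BKV,BGMTY}.

The kinematic variables are
\begin{equation}\label{vars}
\begin{gathered}
s_i=2p_i\cdot p_{i+1},\qquad a_i=-2q\cdot p_i,\qquad u_i=\frac{q^2s_i}{a_ia_{i+1}},\\
\ell_i=\log\frac{a_i}{s_i},\qquad \ell'_i=\log\frac{a_{i+1}}{s_i}.
\end{gathered}
\end{equation}
Phases are fixed by reading each of $s_i$, $a_i$, $q^2$ as $-s_i-i0$, $-a_i-i0$, $-q^2-i0$. In the soft limit $q=\lambda\hat q$ with $\lambda\to0$, the $p_i$ tend to a generic configuration for the amplitude, and $\hat q$ is a generic vector, which may be lightlike. Thus $a_i\sim\lambda$, while $u_i$ stays finite. An arrow means equality up to terms suppressed by a power of $\lambda$.

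The infrared poles of both objects exponentiate in the same way \cite{BDS,DMS}:
\begin{equation}\label{IR}
\begin{gathered}
A_{n,k}=e^{I}A^{\fin}_{n,k},\qquad Z_{n,k}=e^{I}Z^{\fin}_{n,k},\\
I=-\frac14\sum_Lg^{2L}\Big(\frac{\Gamma^{(L)}}{\delta^2}+\frac{G^{(L)}}{\delta}\Big)\sum_i\Big(\frac{\mu^2}{-s_i}\Big)^{\delta}.
\end{gathered}
\end{equation}
Here $\Gamma=4g^2-8\zeta_2g^4+88\zeta_4g^6+\dots$ is the cusp anomalous dimension and $G=-4\zeta_3g^4+\dots$ the collinear one. The functions $A^{\fin}$ and $Z^{\fin}$ are finite at $\epsilon=0$.

\subsection{Null Wilson loops with a Lagrangian insertion}

Let $W_\Box$ be the fundamental Wilson loop on a null quadrangle with cusps $x_1,\dots,x_4$, and put $\Delta_i=-(x_{i-1}-x_{i+1})^2$. Its ultraviolet poles are \cite{DHKS}
\begin{equation}\label{WL}
\log\langle W_\Box\rangle=-\frac14\sum_Lg^{2L}\Big(\frac{\Gamma^{(L)}}{\delta^2}+\frac{G_W^{(L)}}{\delta}\Big)\sum_i\Big(\frac{e^{2\gamma_E}\mu^2\Delta_i}{4}\Big)^{\delta}+O(1),
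\end{equation}
with $G_W=-28\zeta_3g^4+\dots$. We define
\begin{equation}\label{B}
B=\tfrac12(G-G_W)=12\zeta_3g^4-16(\zeta_2\zeta_3+5\zeta_5)g^6+\dots .
\end{equation}
This combination is the virtual anomalous dimension, the coefficient of $\delta(1-x)$ in the splitting function \cite{DMS,FGM,Dixon}. We use the identification only to quote the expansion.

For a contour $C$ let $w_C(x)\propto\langle W_C\mathcal L(x)\rangle/\langle W_C\rangle$, normalized by
\begin{equation}\label{norm}
\int[dx]\,w_C(x)=D\log\langle W_C\rangle,\qquad [dx]=\frac{i\,d^dx}{\pi^{d/2}}.
\end{equation}
Away from the contour $w_\Box$ is finite, and at $\epsilon=0$ conformal symmetry gives \cite{ABT,ER,AHS}
\begin{equation}\label{Fz}
w_\Box(x_0)=\frac{x_{13}^2x_{24}^2}{x_{10}^2x_{20}^2x_{30}^2x_{40}^2}F(z),\qquad
z=\frac{x_{20}^2x_{40}^2x_{13}^2}{x_{10}^2x_{30}^2x_{24}^2}.
\end{equation}
The function obeys $F(z)=F(1/z)$ and at each order grows at most like a power of $\log z$. It is known through order $g^8$ \cite{AHS,HKM}. In the normalization of \cite{AHT},
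\begin{equation}\label{Fexp}
F(z)=-g^2+g^4(\log^2z+\pi^2)+g^6F_3(z)+\dots,
\end{equation}
with $F_3$ given in Appendix A. We shall need its average over circles,
\begin{equation}\label{Phi}
\Phi(t)=-\frac1{2\pi}\int_{-\pi}^{\pi}d\varphi\,F(te^{i\varphi}),\qquad \Phi(t)=\Phi(1/t).
\end{equation}
The average over the unit circle was introduced in \cite{AHS,AHT}, where it was shown that $\Phi(1)=\dot\Gamma/4$.

\subsection{Factorization in the soft limit}

At leading power a loop momentum is hard ($\sim1$), soft ($\sim\lambda$), or collinear to one of the $p_i$, with light-cone components $(1,\lambda,\lambda^{1/2})$. We use the standard factorization of wide-angle scattering \cite{BS,BPS,FS}; the regions for graphs with soft external momenta are analyzed in \cite{Ma}. The hard subgraph is a local vertex. Each jet is attached to it by one gauge-invariant collinear field. Soft gluons couple to the $i$-th jet only through a Wilson line along $p_i$.

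The operator $\int d^4x\,e^{-iq\cdot x}\mathcal L(x)$ has the same power counting as the action. It contributes at leading power in each sector, and its terms which mix sectors are suppressed as the corresponding terms of the action are. Since it is inserted once, there are three kinds of contributions. In each of them the collinear and soft factors without the operator are scaleless and equal to one.

\emph{Hard contribution.} Here the integrand is expanded in $q$. The operator $\mathcal L$ differs from the Lagrangian of the action by total derivatives and by terms proportional to the field equations \cite{EHKS}. In an amputated graph at $q=0$ the former vanish and the latter only count external legs. The Lagrangian itself differentiates with respect to the coupling. An insertion on an external leg gives a constant times the amplitude, because the numerator of the vertex compensates the pole $1/a_i$. The total is $(\kappa+D)A_{n,k}$, where $\kappa$ depends neither on the coupling nor on the momenta. By (\ref{tree}), $\kappa=k+1$.

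\emph{Soft contribution.} The operator is inserted in the vacuum expectation value of $n$ adjoint Wilson lines. At large $N_c$ these lines split into $n$ fundamental wedges, one for each adjacent pair of legs. The expectation value factorizes over the wedges, and the operator is connected to only one of them. This gives $A_{n,k}\sum_iS_i$ with
\begin{equation}\label{Sdef}
S_i=\int[dx]\,e^{-iq\cdot x}\,w_\wedge(x),
\end{equation}
where $\wedge$ consists of the half-lines from the origin along $p_i$ and $p_{i+1}$. The wedge does not change when $p_i$ or $p_{i+1}$ is rescaled. Hence $S_i^{(L)}$ is $(\mu^2/m_i^2)^\delta$ times a function of $u_i$ and $\epsilon$, where
\begin{equation}
m_i^2=\frac{(-a_i)(-a_{i+1})}{-s_i}.
\end{equation}

\emph{Collinear contribution.} The operator is inserted in the loops of the $i$-th jet, which sees only the component $a_i$ of $q$. Soft gluons decouple as usual, since $\mathcal L$ is gauge invariant. Rotations about $p_i$ and $SU(4)_R$ symmetry prevent a change of the species $h$ of the particle. Boost invariance leaves $a_i$ as the only scale. We obtain $A_{n,k}\sum_iJ_{h_i}(a_i)$, with
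\begin{equation}\label{J}
J_h(a)=\sum_{L\ge1}g^{2L}j^{(L)}_h(\epsilon)\Big(\frac{\mu^2}{-a}\Big)^{\delta}.
\end{equation}

The function $J_h$ knows nothing about $n$ and $k$, and it does not depend on $h$ either. To see this, take an MHV component with species $h,h'$ on legs $1,2$, and compare it with the component in which they are exchanged. Such components exist for any $h,h'$ when $n\ge4$. They have the same loop factor and the same hard and soft contributions, so
$$
J_h(a_1)-J_{h'}(a_1)=J_h(a_2)-J_{h'}(a_2).
$$
The variables $a_1,a_2$ are independent, and each order of (\ref{J}) is a nonconstant power. Therefore $J_h=J_{h'}\equiv J$.

Adding the three contributions, we find
\begin{equation}\label{fact}
Z_{n,k}(q)\to\Big[k+1+D+\sum_{i=1}^n\big(J(a_i)+S_i\big)\Big]A_{n,k}.
\end{equation}
At fixed $\epsilon<0$ the terms $J^{(L)}\sim\lambda^{-\delta}$ and $S_i^{(L)}\sim\lambda^{-2\delta}$ vanish with $\lambda$. What remains is $Z^{(L)}_{n,k}\to(k+1+L)A^{(L)}_{n,k}$, which is the relation conjectured in \cite{BKV}, now for every $k$ and $L$. At $\epsilon=0$ the terms $J$ and $S_i$ must be kept.

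\section{The soft function}

We consider one wedge, with directions $p_1,p_2$, and drop the index $i$ on $S$, $s$, $u$ and $m$. We compute for $s,a_1,a_2,q^2<0$, where $u>0$. Other regions follow by analytic continuation.

The wedge is a limit of the quadrangle. Take $x_1=0$, $x_2=\Lambda p_1$, $x_3=\Lambda(p_1+p_2)$, $x_4=\Lambda p_2$ and let $\Lambda\to\infty$ at fixed $x$. Then (\ref{Fz}) becomes
\begin{equation}\label{wedge}
w_\wedge(x)=\frac{s}{XY_1Y_2}F\Big(\frac{Y_1Y_2}{Xs}\Big),\qquad X=-x^2+i0,\quad Y_r=2p_r\cdot x+i0 .
\end{equation}

\subsection{Poles}

Since $w_C$ is finite away from $C$, its poles as a distribution are supported on $C$. The divergences are logarithmic, so no derivatives of delta functions appear. We work at order $g^{2L}$ and compare the wedge with the quadrangle.

Consider first an interior point of an edge. Two commuting conformal transformations preserve the contour, the variable $z$ and the form $[dx]\,w$. For the wedge they are $(x^+,x_\perp)\to(\xi x^+,\sqrt\xi x_\perp)$ and $(x^-,x_\perp)\to(\xi x^-,\sqrt\xi x_\perp)$. One of them contracts space onto the edge. It produces a simple pole, whose coefficient is the finite transverse integral $\propto\Phi^{(L)}(1)$. The other slides points along the edge, so the pole multiplies the invariant measure. This measure is $d\sigma/\sigma$ on a half-line and $d\sigma/\sigma(1-\sigma)$ on a segment $x_i(\sigma)=(1-\sigma)x_i+\sigma x_{i+1}$.

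For a test function $\phi$ the poles of $\int[dx]\,\phi\,w_\Box$ therefore have the form
\begin{equation}\label{poleBox}
\sum_i\Pi(\Delta_i)\phi(x_i)+e\sum_i\int_0^1d\sigma\Big[\frac{\phi(x_i(\sigma))-\phi(x_i)}{\sigma}+\frac{\phi(x_i(\sigma))-\phi(x_{i+1})}{1-\sigma}\Big].
\end{equation}
The coefficient $\Pi$ is local to the cusp. It depends only on the two edge vectors used in the subtraction, that is, on $\Delta_i$. Setting $\phi=1$ and using (\ref{WL}) and (\ref{norm}), we find
\begin{equation}
\Pi(\Delta)=-\frac L4\Big(\frac{\Gamma^{(L)}}{\delta^2}+\frac{G_W^{(L)}}{\delta}\Big)\Big(\frac{e^{2\gamma_E}\mu^2\Delta}{4}\Big)^{\delta}\Big|_{\rm poles}.
\end{equation}

Near the origin the wedge coincides with a quadrangle with edges $\Lambda_1p_1$ and $\Lambda_2p_2$. The poles of $\int[dx]\,\phi\,w_\wedge$ are then
\begin{equation}\label{poleWedge}
\Pi(\Lambda_1\Lambda_2s)\,\phi(0)+e\sum_{r=1,2}\int_0^\infty\frac{d\sigma}{\sigma}\big[\phi(\sigma p_r)-\theta(\Lambda_r-\sigma)\phi(0)\big].
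\end{equation}
This cannot depend on $\Lambda_r$, which gives $e=-L\Gamma^{(L)}/4\delta$. For $\phi=e^{-iq\cdot x}$ the integral over $\sigma$ equals $-\log(ie^{\gamma_E}\Lambda_r\,q\cdot p_r)$. The second term of (\ref{poleWedge}) thus replaces $\Lambda_r$ by $1/(ie^{\gamma_E}q\cdot p_r)$ in the first, and the argument of $\Pi$ becomes $4e^{-2\gamma_E}/m^2$. Consequently
\begin{equation}\label{Sform}
S^{(L)}=-\frac L4\Big(\frac{\Gamma^{(L)}}{\delta^2}+\frac{G_W^{(L)}}{\delta}\Big)\Big(\frac{\mu^2}{m^2}\Big)^{\delta}+f^{(L)}(u)+\text{const}+O(\epsilon),
\end{equation}
where we normalize $f(1)=0$. The poles do not depend on $u$, so $f'(u)$ can be computed in four dimensions from (\ref{wedge}).

\subsection{Finite part}

The Fourier transform is taken in Minkowski space, so we first need the domain of analyticity of $F$. In position-space Feynman parametrization, the denominator of each graph is a non-negative combination of the intervals between its attachment points. For the wedge these intervals are $X$, $X+\sigma Y_r$, $\sigma\sigma's$ and $0$, with $\sigma,\sigma'\ge0$. Hence $w_\wedge$ is holomorphic when $X,Y_1,Y_2,s$ lie in the upper half-plane, and $F$ is holomorphic for $|\arg z|<2\pi$.

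As a function of $\log z$, $F$ has polynomial growth in this strip. It is therefore a superposition of powers $z^j$ with imaginary $j$. The weight is a distribution which decays faster than $e^{-b|j|}$ for every $b<2\pi$, and this is enough to treat one power at a time.

For $F=z^j$ we have $w_\wedge=s^{1-j}(Y_1Y_2)^{j-1}X^{-1-j}$. We use
\begin{align}
Y^{j-1}&=\frac{e^{-i\pi(1-j)/2}}{\Gamma(1-j)}\int_0^\infty d\alpha\,\alpha^{-j}e^{i\alpha Y},\\
\int[dx]\,e^{ik\cdot x}X^{-1-j}&=4^{1-j}\frac{\Gamma(1-j)}{\Gamma(1+j)}(-k^2-i0)^{j-1},
\end{align}
where $\Gamma(\cdot)$ is Euler's function. The two phases turn $s^{1-j}$ into $(-s-i0)^{1-j}$. The power of $4$ cancels when both Schwinger parameters are halved. This gives
\begin{align}
S_j&=\frac{\sin\pi j}{\pi j}(-s)^{1-j}\int_0^\infty\frac{d\alpha\,d\beta}{(\alpha\beta)^{j}}\big(-q^2-\alpha a_1-\beta a_2-\alpha\beta s\big)^{j-1}\nonumber\\
&=\frac{\sin\pi j}{\pi j}\int_0^\infty\frac{d\alpha\,d\beta}{(\alpha\beta)^{j}}(u+\alpha+\beta+\alpha\beta)^{j-1},
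\end{align}
where in the last step $\alpha\to\alpha a_2/s$ and $\beta\to\beta a_1/s$. The divergence at large $\alpha$ or $\beta$ is the one found above, and it disappears on differentiation in $u$. Integrating over $\beta$ and putting $t=\alpha/(1+\alpha)$, we get
\begin{equation}
\partial_uS_j=-\frac{\sin\pi j}{\pi j}\int_0^\infty\frac{d\alpha\,\alpha^{-j}(1+\alpha)^{j-1}}{u+\alpha}
=-\frac{\sin\pi j}{\pi j}\int_0^1\frac{dt\;t^{-j}}{t+(1-t)u}.
\end{equation}
The factor $t^{-j}\sin(\pi j)/\pi j$ is the average of $z^j$ over the circle $|z|=1/t$. Summing over $j$ and using $\Phi(1/t)=\Phi(t)$, we arrive at
\begin{equation}\label{fprime}
f'(u)=\int_0^1\frac{dt\,\Phi(t)}{t+(1-t)u}.
\end{equation}

This transform is invertible. The discontinuity of $f'$ at $u<0$ gives $\Phi$ on $(0,1)$, and hence on $(0,\infty)$. Moreover, $\int_0^\infty dt\,t^jz/(z+t)^2=z^j\pi j/\sin\pi j$. Therefore
\begin{equation}\label{inverse}
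\begin{gathered}
\Phi\Big(\frac u{u-1}\Big)=\frac{1-u}{2\pi i}\big[f'(u-i0)-f'(u+i0)\big],\\
F(z)=-\int_0^\infty dt\,\frac{z\,\Phi(t)}{(z+t)^2}.
\end{gathered}
\end{equation}

\section{Soft limit in four dimensions}

We substitute (\ref{IR}) into (\ref{fact}) and obtain
\begin{equation}
Z^{\fin}_{n,k}\to\Big[k+1+D+\dot I+\sum_i\big(J(a_i)+S_i\big)\Big]A^{\fin}_{n,k}.
\end{equation}
Both $Z^{\fin}$ and $A^{\fin}$ are finite. By induction on the loop order, $\dot I+\sum_i(J+S_i)$ is finite as well. This determines the poles of $J$. Consider
\begin{equation}\label{J0}
J_0^{(L)}(a)=\frac L4\Big(\frac{2\Gamma^{(L)}}{\delta^2}+\frac{G^{(L)}+G_W^{(L)}}{\delta}\Big)\Big(\frac{\mu^2}{-a}\Big)^{\delta},
\end{equation}
and share each jet equally between its two neighboring wedges. Put $b=\log(-s_i/\mu^2)$, so that $\log(-a_i/\mu^2)=b+\ell_i$, $\log(-a_{i+1}/\mu^2)=b+\ell_i'$ and $\log(m_i^2/\mu^2)=b+\ell_i+\ell_i'$. The terms of $\dot I+\sum(J_0+S)$ which contain explicit poles give, for the $i$-th wedge, $-\frac L4e^{-\delta b}$ times
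\begin{multline}
\frac{\Gamma^{(L)}}{\delta^2}\big(1-e^{-\delta\ell_i}\big)\big(1-e^{-\delta\ell_i'}\big)\\
+\frac1\delta\Big[G^{(L)}+G_W^{(L)}e^{-\delta(\ell_i+\ell_i')}-\frac{G^{(L)}+G^{(L)}_W}2\big(e^{-\delta\ell_i}+e^{-\delta\ell_i'}\big)\Big]\\
=\Gamma^{(L)}\ell_i\ell_i'+B^{(L)}(\ell_i+\ell_i')+O(\epsilon).
\end{multline}
All poles cancel. By (\ref{J}), the difference $J^{(L)}-J_0^{(L)}$ has the form $r(\epsilon)(\mu^2/(-a))^\delta$. Its sum over the legs must be finite, and $\sum_i(\mu^2/(-a_i))^\delta\to n$ as $\epsilon\to0$. So $r(\epsilon)$ is finite and contributes only a constant. We have reached the main result.

\medskip
\emph{For every $n\ge4$ and $k$, and to every order in $g^2$, the four-dimensional planar form factor behaves for $q\to0$ as}
\begin{equation}\label{main}
Z^{\fin}_{n,k}(q)\to\Big[k+1+g^2\frac{\partial}{\partial g^2}+\sum_{i=1}^n\Omega_i\Big]A^{\fin}_{n,k},
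\end{equation}
\emph{where}
\begin{align}
\Omega_i&=-\frac{\dot\Gamma}4\,\ell_i\ell_i'-\frac{\dot B}4\,(\ell_i+\ell_i')+f(u_i)+c(g),\label{Omega}\\
f(u)&=\int_0^1\frac{dt}{1-t}\,\Phi(t)\log\big(t+(1-t)u\big).\label{fdef}
\end{align}
\emph{The function $\Phi$ is the circle average (\ref{Phi}) of the Wilson loop with a Lagrangian insertion. The constant $c(g)=O(g^2)$ does not depend on $n$, on $k$ or on the momenta.}
\medskip

The logarithms in (\ref{Omega}) have the same pattern as those in the light-cone limit of correlation functions \cite{AEKMS}. There they exponentiate. Here they enter linearly, because the operator is inserted only once, so $Z^{\fin}$ grows no faster than $\log^2\lambda$ at any loop order.

For $n=4$ one can vary $q^2$ at fixed $a_i$ and $s_i$. The expansion of $\sum_if(u_i)$ in powers and logarithms of $q^2$ then determines $f$. By (\ref{inverse}), the $L$-loop four-point MHV form factor determines $F(z)$ at order $g^{2L}$.

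\section{Checks in the MHV sector}

\subsection{$n$-point form factor at one loop}

The one-loop MHV form factor \cite{BSTY} and amplitude \cite{BDDK} are built from the finite part of the two-mass easy box,
\begin{align}
{\rm Fin}={}&\Li_2\Big(1-\frac{P^2}{s}\Big)+\Li_2\Big(1-\frac{P^2}{t}\Big)+\Li_2\Big(1-\frac{Q^2}{s}\Big)+\Li_2\Big(1-\frac{Q^2}{t}\Big)\nonumber\\
&-\Li_2\Big(1-\frac{P^2Q^2}{st}\Big)+\frac12\log^2\frac st .
\end{align}
For massless corners $p_a,p_b$ one has $P=p_{a+1}+\dots+p_{b-1}$, $Q=q-p_a-P-p_b$, $s=(p_a+P)^2$ and $t=(P+p_b)^2$. Divided by their tree values, $Z^{\fin(1)}_{n,0}$ and $A^{\fin(1)}_{n,0}$ equal $V^Z_n+n\zeta_2/2$ and $V^A_n+n\zeta_2/2$, where
\begin{equation}
V^Z_n=\sum_{a=1}^n\sum_{b=a+2}^{a+n-1}{\rm Fin},\qquad
V^A_n=\frac12\sum_{a=1}^n\sum_{b=a+2}^{a+n-2}{\rm Fin}\Big|_{q=0}.
\end{equation}

The terms of $V^Z_n$ with $b\le a+n-2$ have a smooth limit and give $2V^A_n$. In each remaining term $p_b=p_i$ and $p_a=p_{i+1}$, so that $P^2\to s_i$, $Q^2=q^2$ and $\{s,t\}\to\{a_i,a_{i+1}\}$. We use $\Li_2(1-x)\to-\frac12\log^2x-\zeta_2$ for $x\to\infty$ and $\Li_2(1)=\zeta_2$. Such a term tends to
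\begin{equation}
-\tfrac12\ell_i^2-\tfrac12\ell_i'^2-\Li_2(1-u_i)+\tfrac12(\ell_i-\ell_i')^2=-\ell_i\ell_i'-\Li_2(1-u_i).
\end{equation}
Hence
\begin{equation}\label{E}
V_n^Z-V_n^A\to E_n\equiv V^A_n-\sum_i\big[\ell_i\ell_i'+\Li_2(1-u_i)\big].
\end{equation}

On the other hand, $\Phi^{(1)}=1$ in (\ref{fdef}) gives $f^{(1)}=-\Li_2(1-u)$, while $\dot\Gamma^{(1)}=4$ and $B^{(1)}=0$. So (\ref{main}) reproduces (\ref{E}) for all $n$, and the comparison fixes
\begin{equation}
c(g)=-\tfrac12\zeta_2\,g^2+O(g^4).
\end{equation}

\subsection{Lightlike four-point form factor at all loops}

Up to factors which depend only on $n$ and $g$, the remainder functions are defined by
\begin{equation}
\frac{Z^{\fin}_{n,0}}{Z^{(0)}_{n,0}}\propto e^{\frac\Gamma4V^Z_n+R^Z_n},\qquad
\frac{A^{\fin}_{n,0}}{A^{(0)}_{n,0}}\propto e^{\frac\Gamma4V^A_n+R^A_n}.
\end{equation}
Let $\hat f=f-\frac14\dot\Gamma f^{(1)}=O(g^4)$. Since $\sum_i\ell_i'=\sum_i\ell_i$, the theorem takes the form
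\begin{align}
R^Z_n&\to R^A_n-\frac\Gamma4E_n+\log\rho_n+\text{const},\label{rem}\\
\rho_n&=1+\frac{\dot\Gamma}4E_n+\dot R^A_n-\frac{\dot B}2\sum_i\ell_i+\sum_i\hat f(u_i)+\kappa_n(g),\label{rho}
\end{align}
where $\kappa_n=O(g^4)$ is a constant.

For $n=4$ we have $R^A_4=0$ and $V^A_4=\log^2(s_1/s_2)+\pi^2$ \cite{BDS,DHKS}. In the limit $s_3=s_1$ and $s_4=s_2$. With $r_1=a_1a_3/(s_1s_2)$ and $r_2=a_2a_4/(s_1s_2)$ one finds
\begin{equation}
\sum_i\ell_i\ell_i'=\log r_1\log r_2+\log^2\frac{s_1}{s_2},\qquad \sum_i\ell_i=\log(r_1r_2),
\end{equation}
so that
\begin{equation}\label{E4}
E_4=\pi^2-\log r_1\log r_2-\sum_i\Li_2(1-u_i).
\end{equation}

Now put $q^2=0$. The integral (\ref{fdef}) converges at $u=0$, so this limit is smooth, and (\ref{rem}) depends only on $r_1$ and $r_2$. Dual conformal symmetry in the direction of $q$ requires $R_4^Z$ to be a function of \cite{GWY}
$$
\xi_1=s_1/s_3,\qquad \xi_2=s_2/s_4,\qquad \xi_3=a_2a_4/(a_1a_3).
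$$
For $q^2=0$ one has $s_3-s_1=a_1+a_2$, $s_4-s_2=a_2+a_3$ and $\sum_ia_i=0$. These relations give
\begin{equation}
r_1\to\frac{(1-\xi_1)(1-\xi_2)}{1-\xi_3},\qquad r_2=\xi_3r_1 .
\end{equation}
The requirement is thus met at every loop order. The check is not automatic. The ratio $s_1/s_2$ is not a function of the $\xi_i$, and it drops out only because the $\log^2(s_1/s_2)$ in the derivative of the amplitude cancels against the double logarithms in $\sum_i\Omega_i$.

\section{Soft limit at two and three loops}

For $0<t\le1$ and $\tau=\log t$, the averages of (\ref{Fexp}) are
\begin{align}
\Phi^{(2)}={}&-\tau^2-4\zeta_2,\label{Phi2}\\
\Phi^{(3)}={}&\tfrac12\tau^4+6\zeta_2\tau^2+4\zeta_3\tau+66\zeta_4+2\tau^2\Li_2(t)-4\tau\Li_3(t)\nonumber\\
&-8\tau\Li_3(1-t)-4\Li_2(1-t)^2.\label{Phi3}
\end{align}
The first follows from the average $\tau^2-\pi^2/3$ of $\log^2z$, and the second is derived in Appendix A. Their values at $t=1$ agree with $\dot\Gamma/4=g^2-4\zeta_2g^4+66\zeta_4g^6+\dots$.

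In the variable $v=1-1/u$, equation (\ref{fprime}) reads
\begin{equation}\label{T}
f(u)=\int_0^v\frac{dv'}{v'(1-v')}\,T[\Phi](v'),\qquad T[h](v)=\int_0^1\frac{v\,h(t)\,dt}{1-vt}.
\end{equation}
In terms of harmonic polylogarithms \cite{RV} of argument $v$, Appendix B gives
\begin{align}
T[\Phi^{(2)}]={}&-4\zeta_2H_1-2H_3,\label{T2}\\
T[\Phi^{(3)}]={}&66\zeta_4H_1+12\zeta_3H_2+4\zeta_2(H_3-2H_{2,1})\nonumber\\
&+12H_5+4H_{3,2}+4H_{2,3}+8H_{2,1,2}.\label{T3}
\end{align}
The last integration in (\ref{T}) replaces each $H_{m,\dots}$ by $H_{m+1,\dots}+H_{1,m,\dots}$. This determines $f^{(2)}$ and $f^{(3)}$ explicitly. In particular $f^{(2)}=4\zeta_2\Li_2(1-u)+\hat f^{(2)}$, with
\begin{equation}
\hat f^{(2)}(u)=-2\Li_4(v)-2\log u\,\Li_3(v)+\Li_2(v)^2.
\end{equation}
The universal factor is
\begin{align}
\Omega_i^{(2)}&=4\zeta_2\,\ell_i\ell_i'-6\zeta_3(\ell_i+\ell_i')+f^{(2)}(u_i)+c^{(2)},\\
\Omega_i^{(3)}&=-66\zeta_4\,\ell_i\ell_i'+12(\zeta_2\zeta_3+5\zeta_5)(\ell_i+\ell_i')+f^{(3)}(u_i)+c^{(3)}.
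\end{align}
At four loops, (\ref{fdef}) is an explicit integral of the function found in \cite{HKM}.

Expanding (\ref{rem}) to order $g^4$, we obtain for every $n\ge4$
\begin{equation}\label{R2}
R_n^{Z(2)}\to3R_n^{A(2)}-\tfrac12E_n^2-2\zeta_2E_n-12\zeta_3\sum_i\ell_i+\sum_i\hat f^{(2)}(u_i)+\text{const}.
\end{equation}
For $n=4$, with $E_4$ from (\ref{E4}), this is a prediction for the function computed in \cite{DX,GWYY}. We have not compared it with those results. More generally, the $L$-loop remainder diverges like $(-1)^{L+1}E_n^L/L\sim\log^{2L}\lambda$, although the form factor itself grows only like $\log^2\lambda$. These high powers come from subtracting an exponential which the form factor does not contain in this limit.

\section{Discussion}

We have determined how the planar form factors of the chiral Lagrangian behave when the operator momentum goes to zero. At fixed $\epsilon<0$ the relation conjectured in \cite{BKV} holds for all loops and helicity sectors. In four dimensions it is replaced by (\ref{main}). The correction is the same for all $n$ and $k$, and it is fixed, up to a constant, by $\Gamma$, $B$ and the function $F(z)$.

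The result has two limitations. First, the all-order statement rests on the factorization recalled in Section 2.3. Its independent tests here are the one-loop MHV comparison for all $n$ and the all-order symmetry check at four points. The formulas beyond one loop, and those for $k>0$, have not been compared with direct computations. Second, $c(g)$ is known only at one loop. At each higher order it can be read off from any one form factor, after which the limit is fixed for all the others.

The theorem supplies boundary data for the bootstrap. Since $R^A_4=R^A_5=0$, equations (\ref{rem}) and (\ref{rho}) give the limit of the four- and five-point MHV remainders through four loops, up to constants, in terms of known functions. In the opposite direction, (\ref{inverse}) shows that the four-point form factor contains the four-cusp Wilson loop with a Lagrangian insertion. This gives one answer to the question raised in \cite{ABT}. If the operator product expansion of \cite{STW} can be resummed in the soft limit, it would give access to $F(z)$ at finite coupling. It would also be interesting to go beyond the planar limit, where the soft function is a matrix in color space and two-loop data are now available \cite{Liu,HJ}.

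\appendix

\section{The circle average at order $g^6$}

Let $y=\log z$, $x=1/(1+z)$ and $\varrho=\Li_2(x)+\Li_2(1-x)-\zeta_2=-\log x\log(1-x)$. Equation (2.8) of \cite{AHT} can be written as
\begin{align}
F_3={}&-\tfrac12y^4+\big(\tfrac23\varrho-2\pi^2\big)y^2+4y\big[\Li_3(x)-\Li_3(1-x)\big]+\tfrac23\varrho^2+\tfrac83\pi^2\varrho\nonumber\\
&+8\Li_4(x)+8\Li_4(1-x)-\tfrac{23}{18}\pi^4.
\end{align}
We differentiate and use the Landen identities, with $M=\log(1+z)$,
\begin{gather*}
\Li_2(1-x)=-\Li_2(-z)-\tfrac12M^2,\\
\Li_3(x)+\Li_3(1-x)=\zeta_3-\Li_3(-z)+\tfrac13M^3-\tfrac12M^2y-\zeta_2M.
\end{gather*}
The result is
\begin{gather}
\partial_yF_3=2\,\frac{1-z}{1+z}\,K-\tfrac53y^3-3\pi^2y,\\
K=(y^2+\pi^2)M+2y\Li_2(-z)-2\Li_3(-z)+2\zeta_3-\tfrac16y^3-\tfrac12\pi^2y.\nonumber
\end{gather}

The $\tau$-derivative of the circle average of a function $h$ is its jump $[h]=\big(h(te^{i\pi})-h(te^{-i\pi})\big)/2\pi i$. For $0<t<1$,
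$$
[y]=1,\qquad [y^3]=3\tau^2-\pi^2,\qquad [K]=-2\Li_2(1-t)-\tfrac12\tau^2 .
$$
Hence
\begin{equation}\label{ode}
\partial_\tau^2\Phi^{(3)}=-[\partial_yF_3]=\frac{1+t}{1-t}\,N(t)+5\tau^2+8\zeta_2,\qquad N=\tau^2+4\Li_2(1-t).
\end{equation}
For $z\to0$ one has $F_3\to-\frac12y^4-2\pi^2y^2+4\zeta_3y-\frac{107}{90}\pi^4$. The average of $y^4$ is $\tau^4-2\pi^2\tau^2+\pi^4/5$, so for $t\to0$
\begin{equation}
\Phi^{(3)}\to\tfrac12\tau^4+6\zeta_2\tau^2-4\zeta_3\tau+56\zeta_4 .
\end{equation}
The function (\ref{Phi3}) solves (\ref{ode}) with this asymptotic behavior. It also satisfies $\Phi^{(3)}(1)=66\zeta_4$ and $\partial_\tau\Phi^{(3)}(1)=0$. Neither condition was imposed, and both are required by (\ref{Phi}) and $\Phi(1)=\dot\Gamma/4$.

\section{The transform $T$}

Integration by parts and partial fractions give
\begin{align}
v\partial_vT[h]&=\frac{v\,h(1)}{1-v}-T[\partial_\tau h],\label{ibp}\\
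T\Big[\frac h{1-t}\Big]&=\frac v{1-v}\Big(\int_0^1\frac{h\,dt}{1-t}-T[h]\Big).\label{pf}
\end{align}
Expanding in $v$ gives $T[1]=H_1$, $T[\tau]=-H_2$ and $T[\tau^2]=2H_3$, from which (\ref{T2}) follows. Since $\partial_\tau\Li_2(1-t)=t\tau/(1-t)$, equations (\ref{ibp}) and (\ref{pf}) give
\begin{equation}
T[\Li_2(1-t)]=\zeta_2H_1-H_{1,2}-H_3 .
\end{equation}
The right-hand side of (\ref{ode}) equals $2N/(1-t)+4\tau^2-4\Li_2(1-t)+8\zeta_2$, and $\int_0^1N\,dt/(1-t)=6\zeta_3$. Therefore
\begin{equation}\label{TT}
T[\partial_\tau^2\Phi^{(3)}]=\frac v{1-v}\big(12\zeta_3-8\zeta_2H_1+8H_{1,2}+4H_3\big)+12H_3+4H_{1,2}+4\zeta_2H_1 .
\end{equation}
Applying (\ref{ibp}) twice, with $\partial_\tau\Phi(1)=0$, we get
\begin{equation}
(v\partial_v)^2\big(T[\Phi]-\Phi(1)H_1\big)=T[\partial_\tau^2\Phi].
\end{equation}
All terms vanish at $v=0$. Two integrations of (\ref{TT}) with the measure $dv/v$ then give (\ref{T3}).

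\end{document}
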